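\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\Ps}{{\mathbf{P}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\F}{{\mathbf{F}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\rank}{rank}
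\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Elliptic $n$-folds of positive rank]{An asymptotic formula for the average rank of elliptic $n$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V/\F_q$ be a smooth projective variety of dimension at least two, with $q$ prime to $6$. We give an asymptotic formula for the proportion of elliptic curves over $\F_q(V)$ that have positive rank, and for their average rank. Almost all curves of positive rank have rank one and an integral point of infinite order.
\end{abstract}
\maketitle

\section{Introduction}\label{secInt}
Order the elliptic curves over $\Q$ by height. One expects that the ranks $0$ and $1$ each occur half of the time and that the average rank is $1/2$. Bhargava and Shankar \cite{BS} proved that the average is bounded. Over the function field of a curve over $\F_q$ the expectation is the same, and for upper bounds we refer to \cite{dJ,HLN,BSW}.

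Kloosterman \cite{Klo} showed that the picture changes over $\F_q(V)$ when $V$ has dimension $d\geq 2$. He proved that the lower density $\mu_0$ of the curves of rank zero is $1$ if $d\geq 3$ and is at least $\zeta_V(3)^{-1}$ if $d=2$, and he doubted that the second bound is sharp. He observed that positive rank forces the Weierstrass model to be singular, and then applied Poonen's sieve \cite{Poo}. Lindner \cite{Lin} obtained a related lower bound for the density of projective hypersurfaces without defect. Kloosterman's theorem gives no rate of decay, and it does not bound the average rank.

In this paper we determine the asymptotic behaviour of the proportion of curves of positive rank, and of the average rank, for every $d\geq 2$.

We need some notation. Let $q$ be a power of a prime $p\geq 5$. Let $V/\F_q$ be smooth, projective and geometrically irreducible of dimension $d\geq 2$, with function field $K$. Fix an ample line bundle $\cL$ and put $h(j)=h^0(V,\cL^j)$. Let $\cP_k$ be the set of $(A,B)\in H^0(\cL^{4k})\times H^0(\cL^{6k})$ with $\Delta:=4A^3+27B^2\neq 0$. After trivializing $\cL$ at the generic point, such a pair defines an elliptic curve
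\[ E=E_{A,B}:\quad y^2=x^3+Ax+B\]
over $K$. The pair is \emph{minimal} if no prime divisor $D$ has $\ord_DA\geq 4$ and $\ord_DB\geq 6$. Let $\cE_N$ be the set of minimal pairs in $\cP_1\sqcup\dots\sqcup\cP_N$. An \emph{integral point} of $E$ is a point with $x\in H^0(\cL^{2k})$ and $y\in H^0(\cL^{3k})$.

\begin{theorem}\label{mainThm}
As $N\to\infty$ we have
\[ \frac{\#\{E\in\cE_N\mid \rank E(K)>0\}}{\#\cE_N}\sim\frac{\sum_{E\in\cE_N}\rank E(K)}{\#\cE_N}\sim\frac12\,q^{h(2N)+h(3N)-h(6N)}.\]
Among the curves of positive rank in $\cE_N$, the proportion with an integral point of infinite order tends to $1$, and the proportion of rank at least $2$ is $O(q^{-\epsilon N^{d-1}})$ for some $\epsilon>0$.
\end{theorem}

For example, for $V=\Ps^2$ and $\cL=\cO(1)$ the average rank is asymptotic to $\frac12q^{1-(23N^2+3N)/2}$. The field $\F_q$ is fixed throughout, and there is no hypothesis on the singular fibers.

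The theorem is restricted to $p\geq5$, as is the statement of \cite[Theorem 1.1]{Klo}. The proofs in \cite{Klo} also cover $p=2,3$, and ours do not. Moreover, minimality is tested in \cite{Klo} only along members of the linear systems $|\cL^j|$. This agrees with our notion if $\Pic V=\Z\cL$, and in general it admits some more pairs. For that larger family Theorem~\ref{mainThm}, together with Lemmas~\ref{lemCov} and~\ref{lemInd}, shows that the average rank is $O(q^{-\epsilon N^{d-1}})$. In particular $\mu_0=1$ with either convention.

The proof has a geometric part and a counting part. A point of $E(K)\setminus 2E(K)$ gives a binary quartic form on a reflexive sheaf $\cV$ of rank two on $V$. If $\cV$ is unstable then we count the forms by means of their seminvariants, and the main term comes from the most unstable sheaves. The difficulty is that semistable sheaves move in large families. We choose $\cV$ with the smallest discriminant and prove a vanishing theorem for it on a surface section of $V$. This yields a bound for the number of deformations of $\cV$ together with its quartic form, which we turn into a count over $\F_q$.

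Several of the tools come from earlier work. Quartic forms were used for $2$-descent in \cite{BSD} and for average ranks in \cite{BS}. H\`{\^o}, L\^e H\`ung and Ng\^o \cite{HLN} counted them on rank two bundles over a curve, sorted by instability. For the language of self-adjoint operators see \cite{BG}. Our two uses of Frobenius follow ideas of Tango \cite{Tan} and Keeler \cite{Kee}, and Lemma~\ref{lemCurve} is an approximate version of restriction theorems such as those in \cite{Mar,Nom}. Theorem~\ref{mainThm} can be viewed as a counting analogue of the determination in \cite{KloMax} of the largest family of complex nodal hypersurfaces with defect.

In Section~\ref{secMod} we construct the sheaf $\cV$. In Section~\ref{secSS} we bound its cohomology in the semistable case. Section~\ref{secDen} contains the counting and the proof of Theorem~\ref{mainThm}.

\section{Quartic models}\label{secMod}
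We write $\cF(j)=\cF\otimes\cL^j$ and $L=c_1(\cL)$. The degree of a divisor or line bundle $M$ is $\deg M=M\cdot L^{d-1}/L^d$, and semistable means slope semistable with respect to $L$. Positive constants $c,\epsilon$, which may change from line to line, and all $O$- and $o$-terms depend only on $(V,\cL)$. In asymptotic statements $k$ is large.

Embed $V$ by a very ample power $\cH=\cL^a$. Let $S$ be the intersection of $V$ with $d-2$ generic hyperplanes. It is a smooth surface over a purely transcendental extension of $\F_q$, and $S=V$ if $d=2$. Let $\bar S$ be its base change to an algebraic closure, and let $\omega$ be its canonical bundle. On $S$ we put $\deg M=M\cdot L/L^2$, so that restriction from $V$ preserves degrees.

We first recall some invariant theory. Let $U$ be a two-dimensional vector space over an extension $K'$ of $K$. A \emph{quartic} is an element $f\in\Sym^4U^\vee\otimes(\det U)^2$. In a basis $(v,v')$ we write
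\[ f(uv+u'v')=f_0u^4+4f_1u^3u'+6f_2u^2u'^2+4f_3uu'^3+f_4u'^4.\]
Passing to the basis $(\alpha v,\alpha'v')$ multiplies $f_i$ by $(\alpha/\alpha')^{2-i}$. The invariants $A,B$ of $f$ are given by
\[ -4A=f_0f_4-4f_1f_3+3f_2^2,\qquad -4B=\det(f_{i+j})_{0\leq i,j\leq2}.\]
The discriminant $4A^3+27B^2$ lies in the ideal $(f_0,f_1^2)$. Put
\[ H=f_1^2-f_0f_2,\qquad R=f_0^2f_3+3f_1H-f_1^3.\]
Replacing $v'$ by $v'+\tau v$ adds $\tau f_0$ to $f_1$ and fixes $f_0,H,R$. We have the syzygy
\begin{equation}\label{eqSyz} R^2/4=H^3+Af_0^2H+Bf_0^3.\end{equation}

Let $W=\Sym^2U\otimes(\det U)^{-1}$. This is the space of traceless endomorphisms of $U$, and $v^2$ is an endomorphism with kernel and image $K'v$. Let $Q$ be the symmetric bilinear form on $W$ with $Q(w,w)=4\alpha\gamma-\beta^2$ for $w=\alpha v^2+\beta vv'+\gamma v'^2$. Define $T$ by requiring that $Q(\cdot,T\cdot)$ has matrix $(f_{i+j})$ in the basis $v^2,vv',v'^2$. Then $f\mapsto T$ identifies quartics with traceless self-adjoint endomorphisms of $W$, and $T$ has characteristic polynomial $X^3+AX+B$.

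Suppose that the discriminant is nonzero, and let $\Xi=K'[\theta]/(\theta^3+A\theta+B)$. With $\theta$ acting as $T$, the space $W$ is a free $\Xi$-module of rank one. The adjugate of $\theta-T$ gives a nondegenerate symmetric $\Xi$-bilinear product $W\times W\to\Xi$:
\begin{equation}\label{eqProd}
\begin{split} w\cdot w'&=Q(w,w')(\theta^2+A)+Q(w,Tw')\theta+Q(Tw,Tw'),\\ v^2\cdot v^2&=f_0\theta-H.\end{split}
\end{equation}
It makes $\Xi\oplus W$ into an \'etale algebra of degree $6$.

Now let $(A,B)\in\cP_k$ and $P=(x,y)\in E(K)$. Let $f_P$ be the quartic on $U=K^2$ with coefficients
\[ (f_0,\dots,f_4)=(1,\,0,\,-x,\,2y,\,-3x^2-4A).\]
Its invariants are $A$ and $B$. We regard it as having values in $\cL^{2k}$. Up to isomorphism it is then independent of the trivialization of $\cL$. Its roots are the slopes of the tangent lines at the points $P'$ with $2P'=-P$. Hence $f_P$ has no root in $\Ps^1(K)$ if $P\notin2E(K)$.

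For a reflexive sheaf $\cV$ of rank two we always denote by $\cW$ its sheaf of traceless endomorphisms, and by $\cS$ the reflexive hull of $\Sym^4\cV^\vee\otimes(\det\cV)^2$. Twisting $\cV$ by a line bundle changes neither of them. The restriction $\cV|_S$ is locally free, and we put $\delta(\cV)=4c_2(\cV|_S)-c_1(\cV|_S)^2$. By Riemann--Roch,
\begin{equation}\label{eqRR}\chi(S,\cW\otimes\cB)=3\chi(S,\cB)-\delta(\cV)\end{equation}
for every line bundle $\cB$.

\begin{definition}
A \emph{model} of $P$ is a reflexive sheaf $\cV$ on $V$ with generic fiber $U$ such that $f_P\in H^0(\cS(2k))$. Models on $S$ are defined in the same way. A model is \emph{optimal} if $\delta(\cV)$ is as small as possible.
\end{definition}

\begin{lemma}\label{lemMod}
Suppose that $(A,B)$ is minimal. Then $P$ has a model, and it has only finitely many up to twist. Every model on $S$ is a twist of the restriction of a model on $V$.
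\end{lemma}
\begin{proof}
A reflexive sheaf is given by a lattice at each prime divisor, almost all of them standard. Fix a prime divisor, a uniformizer $\pi$ and a local trivialization of $\cL$. Call a lattice integral if $f_P$ has integral coefficients in a basis of it. If $x$ is regular then the standard lattice is integral. Otherwise $x$ has a pole of some order $2m$. Put $\tau=y/x$ and $\eta=\tau^2-x=A/x+B/x^2$. In the basis $(v,v'+\tau v)$ the coefficients are $(1,\tau,\eta,\tau\eta,\eta^2+4B/x)$, so $(\pi^mv,v'+\tau v)$ spans an integral lattice.

After scaling, two integral lattices have bases $(v,v')$ and $(v,\pi^rv')$. In the first basis $\pi^{2r}\mid f_0$ and $\pi^r\mid f_1$. Hence $\pi^{2r}\mid\Delta$, and the intermediate lattices $(v,\pi^iv')$ are integral. So the homothety classes of integral lattices form a subtree of the tree of lattices, of diameter at most $\frac12\ord\Delta$. An edge at a given vertex corresponds to a line $v\bmod\pi$. This line is a root of the reduction of $f_P$, or of $f_P/\pi$ if $\pi\mid f_P$. By minimality $\pi^2\nmid f_P$. Thus the subtree is finite, and it is a single vertex if $\ord\Delta=0$.

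A prime divisor of $S$ on which $\Delta$ vanishes lies over a prime divisor of $V$. It has the same uniformizer, and the residue field extension is purely transcendental. So no new roots appear, and the subtree stays the same.
\end{proof}

Let $\Ind$ be the divisor whose multiplicities are the colengths of the order $\cO\oplus\cL^{-2k}\theta\oplus\cL^{-4k}\theta^2$ in its normalization. Then $\operatorname{div}\Delta-2\Ind$ is the discriminant divisor of $\Xi$.

Let $\cV$ be a rank two bundle on $S$ or $\bar S$, and let $f\in H^0(\cS(n))$ have nonzero discriminant. The integral closure of $\cO$ in $\Xi\oplus W$ is a direct sum of a subsheaf of $\Xi$ and a subsheaf $\cU$ of $W$. The sheaf $\cU$ is locally free of rank three, and $\cW(-n)\subset\cU$ by (\ref{eqProd}). The Galois closure of $\Xi\oplus W$ has degree prime to $p$. So at each prime divisor the integral closure is \'etale locally a product of rings $\cO[\pi^{1/e}]$. For $f=f_P$ the components of $\Delta=0$ on $S$ are geometrically reduced, hence the formation of $\cU$ commutes with passing from $S$ to $\bar S$.

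We will show that $\cU/\cW(-2k)$ has no sections in negative degree if $\cV$ is optimal. For this we need to know how $\delta$ changes under a modification.

\begin{lemma}\label{lemElm}
Let $\cV'\subset\cV$ be rank two bundles on $S$ that agree outside an effective divisor $Z$. Suppose that at the generic point of each component of $Z$, of multiplicity $r$ say, they have bases $(v,\pi^rv')$ and $(v,v')$ respectively. Let $\cB$ be a line bundle.
\begin{enumerate}
\item If a section of $\cW\otimes\cB|_Z$ is a unit times $v^2$ at each generic point, then $\delta(\cV')-\delta(\cV)\leq2\cB\cdot Z-Z^2$.
\item If $Z$ is geometrically reduced and a section $g$ of $\cS\otimes\cB|_Z$ has $g(v)\neq0$ at each generic point, then $\delta(\cV')-\delta(\cV)\geq-\cB\cdot Z-Z^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaves $\cQ=\cV/\cV'$ and $\cK=\ker(\cV|_Z\to\cQ)$ are pure of dimension one. Riemann--Roch gives
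\[\delta(\cV')-\delta(\cV)=2\chi(\cQ)-2\chi(\cK)-Z^2.\]
In (1) the section, viewed as an endomorphism, induces an injection $\cQ\to\cK\otimes\cB$ with finite cokernel. Hence $\chi(\cQ)\leq\chi(\cK)+\cB\cdot Z$.

For (2) we pass to $\bar S$. Let $\nu$ be the normalization of $Z$, let $\tilde\cQ=\nu^*\cQ/\mathrm{torsion}$ and let $\tilde\cK=\ker(\nu^*\cV\to\tilde\cQ)$. By choosing a general element in the stalk at each singular point we find an invertible subsheaf of $\cQ$ that pulls back to $\tilde\cQ$. So $\chi(\cQ)\geq\chi(\cO_Z)+\deg\tilde\cQ$, with the usual degree on a curve. Therefore $\chi(\cQ)-\chi(\cK)\geq\deg\tilde\cQ-\deg\tilde\cK$. Finally, $g(v)$ is a section of $\nu^*\cB\otimes\tilde\cQ^2\otimes\tilde\cK^{-2}$ that is nonzero on each component, so this bundle has nonnegative degree.
\end{proof}

\begin{proposition}\label{prpOpt}
Suppose that $(A,B)$ is minimal, that $\deg\Ind\leq4k$ and that $\cV$ is an optimal model of $P$. Then $H^0(S,(\cU(2k)/\cW)(-j))=0$ for $j>2k$.
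\end{proposition}
\begin{proof}
Suppose that $w$ is a nonzero section, with polar divisor $Z>0$. Then $w$ is a section $\rho$ of $\cW(-j)\otimes\cO(Z)|_Z$ that is primitive at each generic point of $Z$. Let $Z_2\leq Z$ be the largest effective divisor on which $Q(\rho,\rho)$ vanishes. Put $Z_1=Z-Z_2$ and $\Gamma=Z+Z_1=Z_2+2Z_1$. Then $Q(\rho,\rho)$ gives a section of $\cO(\Gamma)(-2j)|_{Z_1}$ that is a unit at each generic point. Hence
\begin{equation}\label{eqZ1}(\Gamma-2jL)\cdot Z_1\geq0.\end{equation}

Consider a component of $Z_2$, of multiplicity $r$. By completing the square we find a basis $(v,v')$ of $\cV$ at its generic point such that $\rho$ is a unit times $v^2$ modulo $\pi^r$. Then $\pi^{-r}v^2\in\cU(2k)$, so $\pi^{-2r}(f_0\theta-H)$ is integral. Taking the trace gives $\pi^{2r}\mid H$, so $\pi^{-2r}f_0\theta$ is integral too. Minimality says that $\theta/\pi^2$ is not integral. Hence $\ord f_0\geq2r-1$, and $\pi^r\mid f_1$ because $f_1^2=H+f_0f_2$. Let $D$ be the reduced sum of the components with $\ord f_0=2r-1$. Along $D$ the element $\theta/\pi$ is integral, that is, $\pi^2\mid A$ and $\pi^3\mid B$.

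Let $\cV'\subset\cV$ be given by the bases $(v,\pi^rv')$ along $Z_2$. Define $\cV''$ in the same way, but with $(v,\pi^{r-1}v')$ along $D$. Then $\cV''$ is a model on $S$. Let $g_i$ be the coefficients of $f_P$ on $\cV''$ at a component of $D$. We have $\ord g_0=1$, $\pi\mid g_1$ and $\pi^2\mid g_1^2-g_0g_2$. By changing the second basis vector we may assume that $g_1=0$, and then $\pi\mid g_2$. From
\[-4A=g_0g_4+3g_2^2,\qquad-4B=g_0g_2g_4-g_0g_3^2-g_2^3\]
we get $\pi\mid g_4$ and then $\pi\mid g_3$. So on $\cV''$ the quartic $f_P$ is divisible by the equation of $D$, and on $D$ the quotient does not vanish at $v$.

Apply Lemma~\ref{lemElm}(2) to $\cV'\subset\cV''$ with $\cB=\cO(-D)(2k)$, and Lemma~\ref{lemElm}(1) to $\cV'\subset\cV$ with $\cB=\cO(Z)(-j)$. With optimality and Lemma~\ref{lemMod} this gives
\[\delta(\cV)\leq\delta(\cV'')\leq\delta(\cV')+2kL\cdot D\leq\delta(\cV)+(\Gamma-2jL)\cdot Z_2+2kL\cdot D.\]
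Adding twice (\ref{eqZ1}) yields $(\Gamma-2jL)\cdot\Gamma+2kL\cdot D\geq0$. Put $\gamma=\deg\Gamma>0$. By the Hodge index theorem,
\begin{equation}\label{eqHodge}\gamma(2j-\gamma)\leq2k\deg D.\end{equation}

We claim that $\Gamma+D\leq\Ind$. Take a component of $\Gamma$, of multiplicity $n$, and a local lift of $w$. There is an integral element of $\Xi$ whose coefficient of $\theta^2$ has order $-n$. Indeed, by (\ref{eqProd}) we can take $w\cdot w$ if the component lies in $Z_1$, and otherwise $w\cdot w'$ for a suitable $w'\in\cW$, since $Q$ is unimodular on $\cW$. So the colength is at least $n$. If $\theta/\pi$ is integral as well then it is at least $n+1$. This proves the claim.

Since also $D\leq\Gamma$, we have $\deg D\leq\min(\gamma,4k-\gamma)$. Hence $2k\deg D\leq\gamma(4k-\gamma)$, which contradicts (\ref{eqHodge}).
\end{proof}

\section{Cohomology of semistable models}\label{secSS}
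Cohomology in this section is taken on $\bar S$, unless another variety is indicated. The first two lemmas concern arbitrary rank two bundles on $\bar S$. Let $\varphi$ be the absolute Frobenius of $\bar S$.

\begin{lemma}\label{lemFrob}
Suppose that $f\in H^0(\cS(n))$ has nonzero discriminant.
\begin{enumerate}
\item For $j\geq n+c$ the global sections of $\cW(j)$ span its generic fiber.
\item The cokernel of the $p$-th power map $\cU\to\varphi_*\cU$ embeds in $\varphi_*(\cW(n)\otimes\Omega^1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Dualizing $\cW(-n)\subset\cU$ gives $\cU^\vee\subset\cW(n)$. By duality for $\varphi^e$, the injection $\cU\to\varphi^e_*\cU$ gives a generically surjective map $\varphi^e_*(\cU^\vee\otimes\omega)\to\cU^\vee\otimes\omega$. For large $e$ the source is $3$-regular with respect to $\cH$, by the projection formula and Serre vanishing. So $\cW(n+3a)\otimes\omega$ is generically spanned by global sections, and (1) follows.

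For local sections $w,w'$ of $\cU$ the trace of $w'\,dw$ is a regular $1$-form, as one checks in the rings $\cO[\pi^{1/e}]$. Hence exterior differentiation defines a linear map $\varphi_*\cU\to\varphi_*(\cU^\vee\otimes\Omega^1)$. Its kernel consists of the $p$-th powers of sections of $\cU$, by normality. This proves (2).
\end{proof}

\begin{lemma}\label{lemCurve}
Suppose that $\cV$ is semistable and $\delta(\cV)\leq ck^2$. Let $C$ be the intersection of $\bar S$ with the geometric generic hypersurface of degree $e=\lceil\sqrt k\rceil$. Then $\cV|_C$ is an extension of two line bundles whose degrees differ by $O(k^{3/4})L\cdot C$. In particular, if $\cF$ is a subsheaf of $\cW$ or $\cS$ of rank $r$, then for all $n$
\begin{equation}\label{eqStep} h^0(\cF(n))-h^0(\cF(n-ae))\leq r\,ae\,L^2\max(0,n+O(k^{3/4})).\end{equation}
\end{lemma}
\begin{proof}
The genus of $C$ is $O(e^2)$. If $\cV|_C$ is semistable then a line subbundle of maximal degree will do, by Riemann--Roch. Suppose that it is unstable.

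Let $\Ps^m$ be the space of hypersurfaces of degree $e$, with hyperplane class $\eta$, and let $X\subset\bar S\times\Ps^m$ be the incidence divisor. Then $X$ is the bundle of lines in the vector bundle $\cK$ on $\bar S$ whose fiber at a point consists of the forms vanishing there. So the maximal destabilizing subbundle of $\cV|_C$ extends to a map $\Lambda\boxtimes\cO(-\beta)\to\cV$ on $X$ that vanishes on no divisor, with $\Lambda\in\Pic\bar S$. Put $\xi=2c_1(\Lambda)-c_1(\cV)$ and $\sigma=\xi\cdot\cH/\cH^2>0$.

The Koszul relations show that $\cK\otimes\cH$ is globally generated. A general section of it gives a section of $X\to\bar S$, along which we obtain a nonzero map $\Lambda\otimes\cH^{-\beta}\to\cV$. Hence $\sigma\leq2\beta$. The zero scheme of the map on $X$ has class $(\delta(\cV)+(2\beta\eta-\xi)^2)/4$, and $X$ has class $e\cH+\eta$. Intersecting with $\eta^{m-1}$ gives $\delta(\cV)+\xi^2\geq4\beta e\,\xi\cdot\cH$. Since $\xi^2\leq\sigma^2\cH^2$, we get $\delta(\cV)\geq(2e-1)\sigma^2\cH^2$. So $\sigma=O(k^{3/4})$.

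It follows that $\cW|_C$ and $\cS|_C$, and hence $\cF|_C$, are filtered by line bundles of degree at most $O(k^{3/4})L\cdot C$. The left side of (\ref{eqStep}) is at most $h^0(C,\cF(n))$.
\end{proof}

For the rest of this section $(A,B)\in\cP_k$ is minimal, $\deg\Ind\leq4k$, and $\cV$ is an optimal model that is semistable. We use Maruyama's theorem \cite{Mar}, which holds in every characteristic: on a smooth projective variety, a semistable sheaf whose rank is smaller than the dimension restricts to a semistable sheaf on a general hyperplane section. It shows that $\cV|_{\bar S}$ is semistable, so $H^0(\cW(j))=0$ for $j<0$.

Let $m_1$ be the least $j$ with $H^0(\cW(j))\neq0$. Let $m_2$ be the least $j$ for which $\cW(j)$ is generically spanned by global sections. By Lemma~\ref{lemFrob} we have $0\leq m_1\leq m_2\leq2k+c$.

\begin{proposition}\label{prpVan}
There is an integer $j_0=(12k-m_1)/5+O(1)$ such that $H^1(\cW(-j))=H^1(\cW\otimes\omega(-j))=0$ for $j\geq j_0$. Moreover $\delta(\cV)\leq ck^2$.
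\end{proposition}
\begin{proof}
Let $\cB$ be $\cO(2k-j)$ or $\omega(2k-j)$, with $j\geq(12k-m_1)/5+c$ and $c$ large. Then $\cB^{-1}$ is ample. Both $\omega$ and $\Omega^1$ embed in direct sums of copies of a fixed power of $\cL$. Since $p\geq5$, the definition of $m_1$ gives
\[ H^0(\cW(2k)\otimes\Omega^1\otimes\cB^{p^{\nu+1}})=0\qquad(\nu\geq0).\]
By Lemma~\ref{lemFrob}(2) the maps $H^1(\cU\otimes\cB^{p^\nu})\to H^1(\cU\otimes\cB^{p^{\nu+1}})$ are injective. These groups vanish for large $\nu$, so $H^1(\cU\otimes\cB)=0$.

We can embed $\cB$ in a negative power of $\cL$ by a section that vanishes on no component of the support of the pure sheaf $\cU/\cW(-2k)$. So Proposition~\ref{prpOpt} gives $H^0((\cU/\cW(-2k))\otimes\cB)=0$, and therefore $H^1(\cW(-2k)\otimes\cB)=0$. The last claim follows from (\ref{eqRR}) and $\chi(\cW(-j_0))\geq0$.
\end{proof}

Deformations of $(\cV,f_P)$ will be controlled by the function
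\[\psi(j)=h^1(\cW(-j))+h^0(\cS(2k-j))\qquad(j\geq0).\]
It vanishes for $j\geq3k$, by Proposition~\ref{prpVan} and (\ref{eqStep}). Put $\kappa=L^d/d!$, computed on $V$, and $\lambda=2^d+3^d+4^d$.

\begin{proposition}\label{prpPsi}
We have $\sum_{\gamma\in\Z_{\geq0}^{d-2}}\psi(a|\gamma|)\leq(\lambda-\frac12)\kappa k^d$, where $|\gamma|$ is the sum of the entries of $\gamma$. For $d=2$ the left side is $\psi(0)$.
\end{proposition}
\begin{proof}
Let $0\leq j\leq j_0$ and $J=j_0+c$, with $c$ such that $\cL^{J-j}$ is globally generated. By (\ref{eqStep}) we have $h^0(\cW(-j))=o(k^2)$. Serre duality, (\ref{eqRR}) and Proposition~\ref{prpVan} give
\[ h^1(\cW(-j))=\tfrac32L^2(J^2-j^2)-\bigl(h^0(\cW\otimes\omega(J))-h^0(\cW\otimes\omega(j))\bigr)+o(k^2).\]
The sheaf $\cW$ contains $\cG=\cO(-m_1)\oplus\cO(-m_2)^2$. A general section of $\cL^{J-j}$ is a nonzerodivisor on $\cW/\cG$. Hence the difference in brackets is at least the corresponding difference for $\cG$, and
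\begin{equation}\label{eqH1} h^1(\cW(-j))\leq L^2\int_j^{j_0}\bigl(\min(t,m_1)+2\min(t,m_2)\bigr)\,dt+o(k^2).\end{equation}

If $n<m_2-c$ then every section of $\cS(n)$ has zero discriminant, by Lemma~\ref{lemFrob}(1). The discriminant hypersurface in the space of quartics contains no hyperplane, so these sections generate a subsheaf of rank at most $3$. We sum (\ref{eqStep}) for $\cS$ down to the first such $n$, and from there on for this subsheaf. For $n\leq2k$ this gives
\begin{equation}\label{eqH0} h^0(\cS(n))\leq L^2\int_0^{\max(n,0)}(5-2\cdot\mathbf 1_{t<m_2})\,t\,dt+o(k^2).\end{equation}

Put $x_i=m_i/k$ and $z=(12-x_1)/5$. Within the error terms we may assume that $x_1,x_2\in[0,2]$, so that $2\leq z\leq12/5$. The number $L^2$ on $\bar S$ equals $a^{d-2}d!\,\kappa$. The number of $\gamma$ with $a|\gamma|\leq t$ is asymptotic to $(t/a)^{d-2}/(d-2)!$. So by (\ref{eqH1}) and (\ref{eqH0}) our sum is at most $(\Phi+o(1))\kappa k^d$, where
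\[\Phi=dz^{d-1}(x_1+2x_2)-x_1^d-2x_2^d+5\cdot2^d-2d(d-1)\int_0^{x_2}(2-t)^{d-2}t\,dt.\]
If $d=2$ then $\lambda=29$. Using $4zx_2-4x_2^2\leq z^2$ we find
\[\Phi\leq20+z^2+2zx_1-x_1^2=20+\frac{144+96x_1-34x_1^2}{25}\leq20+\frac{144}{17}<28.5.\]
If $d\geq3$ then we drop $-x_1^d$ and the integral. What remains increases with $x_2$. Since $z^2(16-5z)<24.3$, we find
\[\Phi\leq dz^{d-1}(16-5z)+3\cdot2^d\leq24.3\,d\,(12/5)^{d-3}+3\cdot2^d.\]
For $d=3$ this is $96.9$, whereas $\lambda=99$. For $d\geq4$ it is less than $4^d+3\cdot2^d\leq\lambda-1$.
\end{proof}

For $d\geq3$ we have to replace $S$ by a surface defined over a small finite field. For a tuple $\ell=(\ell_1,\dots,\ell_{d-2})$ of linear forms over $\overline{\F}_q$, let $S_\ell\subset V$ be their zero scheme. Call $\ell$ \emph{good} if $S_\ell$ is a smooth surface along which $\cW$ is locally free, and $h^i(S_\ell,\cF(j))=h^i(\bar S,\cF(j))$ for $\cF\in\{\cW,\cS\}$, all $i$ and all $|j|\leq7k$.

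\begin{lemma}\label{lemGood}
Let $d\geq3$. The tuples that are not good lie on a hypersurface of degree $k^{O(1)}$.
\end{lemma}
\begin{proof}
We first bound the regularity of $\cG=\cW\otimes\omega_V\otimes\cH^{d-2}$ with respect to $\cH$. Let $\bar S=V_2\subset\dots\subset V_d$ be the geometric generic linear sections of $V$. Let $r_i\geq0$ be least such that $\cG|_{V_i}$ is $r_i$-regular, and put $t_i=\sum_nh^1(V_i,\cG\otimes\cH^n)$. Proposition~\ref{prpVan}, Serre duality, (\ref{eqRR}) and (\ref{eqStep}) give $r_2=O(k)$ and $t_2=O(k^3)$.

Each $\cG|_{V_i}$ is reflexive, so its very negative twists have no $H^1$. By induction the restriction sequences show that $h^1(V_i,\cG\otimes\cH^n)$ vanishes for $n\leq-j_0$ and is at most $t_{i-1}$ for all $n$. Mumford's argument \cite[Lecture 14]{Mum} gives $r_i\leq r_{i-1}+h^1(V_i,\cG\otimes\cH^{r_{i-1}-1})$. So $r_i\leq r_{i-1}+t_{i-1}$ and $t_i\leq(r_i+j_0)t_{i-1}$, whence $r_d=k^{O(1)}$. The same sequences give $h^0(V,\cG\otimes\cH^m)=k^{O(1)}$ if $m=k^{O(1)}$. Thus on $V$ there is a presentation
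\[\cF_1\to\cF_0\to\cW\to0,\]
where $\cF_i$ is a sum of $k^{O(1)}$ copies of $\omega_V^{-1}\otimes\cH^{-m-i}$ and $k^2\leq m\leq k^{O(1)}$.

The locus where $\cW$ is not locally free has codimension at least three and is cut out by minors of degree $k^{O(1)}$. It therefore lies in a subscheme of pure dimension $d-3$ and degree $k^{O(1)}$, and $S_\ell$ avoids it if the Chow form of this subscheme does not vanish at $\ell$. Also, $S_\ell$ is a smooth surface for $\ell$ outside a fixed hypersurface. Assume that both conditions hold.

On $S_\ell$ we have $\Sym^2\cW\cong\cO\oplus\cS$, so by semicontinuity it suffices to treat $\cF=\cW$ and $\cF=\Sym^2\cW$. These bundles are self-dual, and $\chi(S_\ell,\cF(j))$ does not depend on $\ell$. By Serre duality we only need $h^0(S_\ell,\cF\otimes\cB)$ to take its generic value for $\cB=\cO(j)$ and $\cB=\omega_V\otimes\cH^{d-2}(j)$. Now $H^0(S_\ell,\cW\otimes\cB)$ is the kernel of
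\[ H^0(S_\ell,\cF_0^\vee\otimes\cB)\to H^0(S_\ell,\cF_1^\vee\otimes\cB).\]
By Serre vanishing and the Koszul complex, each of these two spaces has dimension independent of $\ell$, and is the quotient of the corresponding space on $V$ by the multiples of the $\ell_i$. So the dimension of the kernel is determined by the rank of a matrix of size $k^{O(1)}$ whose entries have degree at most one in $\ell$. It takes its generic value where a suitable minor is nonzero. For $\Sym^2\cW$ we use the presentation $\cF_1\otimes\cF_0\to\Sym^2\cF_0$. In total we need $O(k)$ minors.
\end{proof}

\section{Densities}\label{secDen}
Put
\[ G_k=q^{h(2k)+h(3k)+h(4k)}=q^{\lambda\kappa k^d+O(k^{d-1})}.\]
We call a number, or a set of that size, \emph{negligible} if it is $O(G_kq^{-\epsilon k^{d-1}})$. We will use the inequalities $2\cdot2^d<3^d$ and $2^d+3^d<4^d$, which hold because $d\geq2$.

\begin{lemma}\label{lemLB}
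\begin{enumerate}
\item Let $X$ be the normalization of $V$ in an \'etale $K$-algebra of degree $r$. If $\cM\in\Pic V$ has degree $m\geq0$ then $h^0(X,\cM)\leq r\kappa(m+c)^d$.
\item There are $O((m+1)^c)$ classes $\cM\in\Pic V$ with $h^0(\cM^2)>0$ and $\deg\cM\leq m$.
\item Let $\cM$ run over the classes with $h^0(\cM^2)>0$ and $0<\deg\cM\leq k$. Then
\[\sum_\cM4^{L^d\deg\cM}q^{h^0(\cM^2)+h^0(\cM^2(2k))+h^0(\cM^{-1}(3k))+h^0(\cM^{-2}(4k))}\]
is negligible, and $\sum_\cM q^{h^0(\cM)+h^0(\cM^{-4}(4k))}=O(q^{h(4k)-\epsilon k^{d-1}})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\subset X$ be the preimage of a general linear curve section. The restriction sequences give $h^0(X,\cM)\leq\sum_{\gamma\in\Z_{\geq0}^{d-1}}h^0(C,\cM(-a|\gamma|))$. A term is zero if $a|\gamma|>m$ and is at most $r(a^{d-1}L^d(m-a|\gamma|)+1)$ otherwise. This gives (1). Part (2) holds because $\Pic V$ is finitely generated and the pseudo-effective numerical classes of degree at most $1$ form a compact set.

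By (1) the exponent of $q$ in the first sum of (3) is at most $\kappa g(m)+O(k^{d-1})$, where $m=\deg\cM$ and
\[ g(m)=(2m)^d+(2k+2m)^d+(3k-m)^d+(4k-2m)^d.\]
The function $g$ is convex on $[0,k]$, with $g(0)=\lambda k^d$ and $g(k)\leq(\lambda-1)k^d$. So $g(m)\leq\lambda k^d-mk^{d-1}$. By (2) the terms with $m$ above a large constant have negligible sum. For each of the finitely many other $\cM$, Riemann--Roch shows that the exponent is
\[\log_qG_k-d\kappa m(2\cdot4^{d-1}+3^{d-1}-2^d)k^{d-1}+O(k^{d-2}).\]
The second sum is treated in the same way, with $g(m)=m^d+(4k-4m)^d$.
\end{proof}

\begin{lemma}\label{lemCov}
If $D$ is an effective divisor with $\deg D\leq12k$, then there are $q^{O(k)}$ continuous homomorphisms from $\pi_1(V\setminus D)$ to the symmetric group $\mathfrak S_4$. For every pair in $\cP_k$ we have $\rank E(K)=O(k)$.
\end{lemma}
\begin{proof}
Any finite set of such homomorphisms factors through a finite quotient $\Pi$ of order prime to $p$. By Bertini's theorem, the image in $\Pi$ of the geometric fundamental group is a quotient of $\pi_1(C\setminus D)$ for a general linear curve section $C$ over $\overline\F_q$. It is therefore generated by $2g(C)+\#(C\cap D)=O(k)$ elements \cite[XIII.2.12]{SGA1}. One more element generates $\Pi$, and the first claim follows.

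Take $D=\operatorname{div}\Delta$. Points of $E(K)$ extend to sections over $V\setminus D$, so $E(K)/2E(K)$ embeds in $H^1(V\setminus D,E[2])$. Cocycles are determined by homomorphisms to $(\Z/2)^2\rtimes\mathfrak S_3=\mathfrak S_4$. Since $E(K)$ is finitely generated, this bounds the rank.
\end{proof}

\begin{lemma}\label{lemInd}
All but a fraction $O(q^{-\epsilon k^{d-1}})$ of the $q^{h(4k)+h(6k)}$ pairs $(A,B)$ lie in $\cP_k$ and are minimal, and all but such a fraction of the sections $A$ have order at most $3$ along every prime divisor. The pairs in $\cP_k$ with $\deg\Ind>4k$ form a negligible set.
\end{lemma}
\begin{proof}
The claim on $A$ follows from the second sum in Lemma~\ref{lemLB}(3). It implies the first claim, because $\Delta=0$ determines $B$ up to sign.

If $\deg\Ind>4k$ then the discriminant divisor of $\Xi$ has degree less than $4k$. By Lemma~\ref{lemLB} there are at most $q^{\kappa(4k)^d+O(k^{d-1})}$ such divisors. By Lemma~\ref{lemCov} each belongs to $q^{O(k)}$ cubic algebras. The pair $(A,B)$ is determined by $\theta$, which is a section of $\cL^{2k}$ on the normalization of $V$ in $\Xi$. There are at most $q^{3\kappa(2k)^d+O(k^{d-1})}$ such sections, and $4^d+3\cdot2^d<\lambda$.
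\end{proof}

\begin{lemma}\label{lemBun}
Let $d=2$ and $0\leq\delta_0\leq ck^2$. Up to twist there are at most $q^{\delta_0+o(k^2)}$ semistable rank two bundles $\cV$ on $V$ with $\delta(\cV)\leq\delta_0$.
\end{lemma}
\begin{proof}
We may assume that $\det\cV$ lies in a fixed finite set. Let $t$ be least with $H^0(\cV(t))\neq0$. Semistability gives $t\geq-c$, and $H^2(\cV(j))=0$ for $j\geq c$. So Riemann--Roch gives $4t^2L^2\leq\delta_0+O(k)$. A nonzero section of $\cV(t)$ yields an extension
\[0\to\Lambda\to\cV\to\cI_Z\otimes\Lambda\otimes\xi\to0.\]
Here $\Lambda(t)$ is effective, $\xi=\det\cV\otimes\Lambda^{-2}$, and $Z$ is finite of length $n=(\delta(\cV)+\xi^2)/4$. We have $0\leq\deg\xi\leq2t+c$, so $\xi^2\leq\delta_0+O(k)$ by the Hodge index theorem. Since $\Lambda(t)$ is effective of degree $O(k)$, there are $k^{O(1)}$ choices for $(t,\Lambda,n)$, and $\xi\cdot\omega=O(k)$.

The number of subschemes of length $n$ is the coefficient of $X^n$ in the product $\prod_{i\geq1}Z_V(q^{i-1}X^i)$, where $Z_V$ is the zeta function of $V$ \cite{Lus,Goe}. The product converges for $|X|<q^{-2}$, so there are at most $q^{2n+o(k^2)}$ choices for $Z$.

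The space of extensions is dual to $H^1(\cI_Z\otimes\xi\otimes\omega)$. With $C$ and $e$ as in Lemma~\ref{lemCurve} we have $H^0(\cV(t+c-ae))=0$, and hence
\[ h^0(\cI_Z\otimes\xi\otimes\omega)\leq h^0(\cV(t+c))+h^1(\omega)\leq h^0(C,\cV(t+c))+h^1(\omega)=o(k^2).\]
Also $h^2(\cI_Z\otimes\xi\otimes\omega)\leq1$. So the space of extensions has dimension $n-\xi^2/2+o(k^2)$. Finally $3n-\xi^2/2=(3\delta(\cV)+\xi^2)/4\leq\delta_0+O(k)$.
\end{proof}

\begin{proposition}\label{prpSS}
The minimal pairs in $\cP_k$ for which some point of $E(K)$ has a semistable optimal model form a negligible set.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemInd} we may assume that $\deg\Ind\leq4k$. We show that there are at most $q^{(\lambda-1/2+o(1))\kappa k^d}$ such pairs.

Let $d=2$. Sort the models by $n=h^1(\cW)=O(k^2)$. By (\ref{eqRR}) we have $\delta(\cV)\leq n+c$, so Lemma~\ref{lemBun} leaves $q^{n+o(k^2)}$ choices for $\cV$ up to twist. On each there are $q^{\psi(0)-n}$ quartics. Proposition~\ref{prpPsi} gives the bound.

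Let $d\geq3$ and put $e=\lceil(\log k)^2\rceil$. Choose linear forms $\ell_1,\dots,\ell_{d-2}$ over $\F_{q^e}$ at random. Conjugating them independently gives $e^{d-2}$ tuples, indexed by $\alpha\in\{0,\dots,e-1\}^{d-2}$, and each of these is uniformly distributed. By Lemma~\ref{lemGood} they are all good with probability at least $1-k^{O(1)}q^{-e}>0$. Make such a choice, and let $S_\alpha$ be the corresponding surfaces.

The norms of the $\ell_i$ cut out a complete intersection surface $Y\subset V$ over $\F_q$, along which $\cW$ is locally free. There are $q^{O(e)}$ possibilities for $Y$, so we may fix it. Over $\overline\F_q$ the sheaf $\cO_Y$ has a filtration with quotients $\cO_{S_\alpha}(-a|\alpha|)$. Let $\cI$ be the ideal of $Y$ and let $Y_n$ be the subscheme defined by $\cI^n$. Then $\cI^n/\cI^{n+1}$ is a sum of copies of $\cO_Y(-ane)$, indexed by the $\nu\in\Z_{\geq0}^{d-2}$ with $|\nu|=n$. Hence $H^0(V,\cI^n(j))=0$ for $j<ane$. So $(A,B)$ is determined by the isomorphism class of the triple $(\cW,Q,T)$ on $Y_n$, where $n$ is least with $ane>6k$. We count these classes.

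First consider $Y_1=Y$. Let $m=4k+O(1)$ be a multiple of $a$. By the filtration, Proposition~\ref{prpVan} and Serre duality, $\cW(m)|_Y$ is $0$-regular, hence globally generated. In fact $O(\log k)$ sections over $\F_q$ generate it. Indeed, $3s$ random sections fail to span the fiber at a given closed point with probability at most $3q^{-s}$. So $O(\log k)$ sections suffice at any $k^{O(1)}$ points. Apply this to one point on each component of $Y$, and then twice more to one point on each component of the locus where the sections chosen so far do not generate. That locus is cut out by sections of $\cO_Y(3m)$, so it has $k^{O(1)}$ components by B\'ezout's theorem, and its dimension drops at each step.

If $s_1,\dots,s_r$ are such generators, then the matrices $(Q(s_i,s_j))$ and $(Q(s_i,Ts_j))$ determine the triple, since $\cW(m)|_Y$ is the quotient of $\cO_Y^r$ by the kernel of the first matrix. Their entries lie in spaces of dimension $O(e^{d-2}k^2)$. So there are $q^{o(k^d)}$ classes on $Y$.

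Now fix a triple on $Y$, and a model that induces it. Suppose that the triple has been lifted to $Y_n$. The orthogonal group of $(\cW,Q)$ is smooth, with Lie algebra $\bigwedge^2\cW\cong\cW$. So the lifts of $(\cW,Q)$ to $Y_{n+1}$, if there are any, form a torsor under $H^1(Y,\cW\otimes\cI^n/\cI^{n+1})$. For each of them the lifts of $T$, if there are any, form a torsor under $H^0(Y,\cS(2k)\otimes\cI^n/\cI^{n+1})$. These two spaces depend only on the triple on $Y$. For $ane\leq6k$ the filtration bounds the sum of their dimensions by
\[\sum_{|\nu|=n}\sum_\alpha\psi(a|e\nu+\alpha|).\]
Every $\gamma\in\Z_{\geq0}^{d-2}$ is uniquely of the form $e\nu+\alpha$. Summing over $n$ and applying Proposition~\ref{prpPsi} finishes the proof.
\end{proof}

We turn to unstable models. Up to isomorphism there are finitely many pairs $(\cM,s)$ with $\cM\in\Pic V$ and $s$ a nowhere vanishing section of $\cM^2$. A \emph{twisted integral point} of $E_{A,B}$ consists of such a pair and sections $x\in H^0(\cL^{2k})$ and $y\in H^0(\cM^{-1}(3k))$ with $sy^2=x^3+Ax+B$. For large $k$ we have $h^0(\cM^{-1}(3k))=h(3k)$. So for each $(\cM,s)$ there are $G_k$ triples $(x,y,A)$, and each triple determines $B$.

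\begin{proposition}\label{prpUnst}
The following holds for all minimal pairs in $\cP_k$ outside a negligible set. For every $P\in E(K)\setminus2E(K)$ there is a twisted integral point such that, for any generic trivializations of $\cL$ and $\cM$, the coefficients of $f_P$ in some basis are
\begin{equation}\label{eqNF}\bigl(s,\ 0,\ -x,\ 2y,\ -(3x^2+4A)/s\bigr).\end{equation}
\end{proposition}
\begin{proof}
For a model $\cV$ and a saturated line subsheaf $\Lambda\subset\cV$ put $\cM=\det\cV\otimes\Lambda^{-2}(k)$. At each prime divisor use a basis $(v,v')$ of $\cV$ in which $v$ spans $\Lambda$. Then $f_0$, $H$ and $R$ are global sections of $\cM^2$, $\cM^2(2k)$ and $\cM^3(3k)$. Since $P\notin2E(K)$ we have $f_0\neq0$, so $\deg\cM\geq0$. Choose $(\cV,\Lambda)$ with $\deg\cM$ as small as possible. By Proposition~\ref{prpSS} we may assume that some model is unstable, so $\deg\cM<k$. There is no prime divisor $D$ at which $\pi^2\mid f_0$ and $\pi\mid f_1$, since the basis $(v,\pi v')$ would then give a model with $\cM\otimes\cO(-D)$ in place of $\cM$.

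Fix $\cM$, $f_0$ and $H$. At a component of $f_0=0$ we have $f_1^2\equiv H\pmod{f_0}$. If $H$ is a unit there, this leaves at most two values for $f_1$ modulo $f_0$. Otherwise $\pi\mid f_1$, so $\ord f_0=1$ and $f_1\equiv0\pmod{f_0}$. There are at most $2L^d\deg\cM$ components, so at most $4^{L^d\deg\cM}$ systems of residues occur. Fix one of them.

For two quartics with these data we can arrange, at any component of $f_0=0$, that they have the same $f_1$ and hence the same $f_2$. So their sections $R$ differ by a multiple of $f_0^2$. If they have the same $R$ then they have the same $f_3$, and their invariants $A$ differ by a multiple of $f_0$. Thus there are at most $q^{h^0(\cM^{-1}(3k))}$ choices for $R$, and then at most $q^{h^0(\cM^{-2}(4k))}$ choices for $A$. By (\ref{eqSyz}) these determine $B$. Lemma~\ref{lemLB}(3) shows that the pairs arising with $\deg\cM>0$ form a negligible set.

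If $\deg\cM=0$ then $s=f_0$ vanishes nowhere. By (\ref{eqSyz}) the sections $x=H/s$ and $y=R/(2s^2)$ form a twisted integral point. A basis with $f_1=0$ gives (\ref{eqNF}).
\end{proof}

The last ingredient is the elementary part of the closed point sieve \cite{Poo}. For a closed point $z\in V$ let $q_z$ be the size of its residue field.

\begin{lemma}\label{lemSieve}
Fix $(\cM,s)$ and a set $\Sigma$ of closed points with $\sum_{z\in\Sigma}q_z^{-2}=\infty$. For each $z\in\Sigma$ fix a subset $X_z$ of the fiber of $\cL^{2k}\oplus\cM^{-1}(3k)\oplus\cL^{4k}$ with at least $q_z/3$ elements. Then all but $o(G_k)$ triples $(x,y,A)$ take a value in $X_z$ at some $z\in\Sigma$.
\end{lemma}
\begin{proof}
Evaluation at a finite subset $\Sigma'\subset\Sigma$ is surjective for large $k$. So the upper density of the exceptions is at most $\prod_{z\in\Sigma'}(1-q_z^{-2}/3)$, and this can be made arbitrarily small.
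\end{proof}

Since $d\geq2$, the Lang--Weil estimate shows that the set of all closed points satisfies the hypothesis on $\Sigma$. If $s$ is not a square in $K$, then by Chebotarev's theorem so does the set of $z$ at which $s(z)$ is not a square.

\begin{theorem}\label{thmLevel}
The number of minimal pairs in $\cP_k$ with $\rank E(K)>0$ is $(\frac12+o(1))G_k$. The same holds for the number of minimal pairs with an integral point of infinite order. The minimal pairs with $\rank E(K)\geq2$ form a negligible set.
\end{theorem}
\begin{proof}
There are $q^{h(2k)+h(4k)}$ triples $(x,0,A)$. Two twisted integral points with different $x$ determine $(A,B)$, and there are $O(q^{2h(2k)+2h(3k)})$ choices for two such points. Both numbers are negligible. We discard the corresponding pairs and triples, and also the exceptional pairs of Proposition~\ref{prpUnst}. For a remaining pair all twisted integral points have the same $x$ and have $y\neq0$. In particular $E(K)[2]=0$.

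Let $P\in E(K)\setminus2E(K)$. The class of $w\cdot w$ in $\Xi^*/\Xi^{*2}$ is the same for all generators $w$ of the $\Xi$-module $W$. So (\ref{eqProd}) and (\ref{eqNF}) show that $\theta-x(P)$ has the class of $s(\theta-x)$. This is the class of $(x^3+Ax+B)(\theta-x)$, which does not depend on $P$. The descent map $P\mapsto x(P)-\theta$ is injective on $E(K)/2E(K)$, so this group has order at most $2$. This proves the last claim.

For the upper bound suppose that the rank is positive, and take $P\notin2E(K)$. If the section $s$ in (\ref{eqNF}) is a square in $K$ then $E$ has integral points $(x,\pm\sqrt s\,y)$. There are at most $G_k/2$ such pairs.

Now fix $(\cM,s)$ with $s$ not a square, and let $g$ be the form with coefficients (\ref{eqNF}). The form $f_P$ represents $1$, and a change of basis multiplies its values by squares. So the curve $w^2=g(u,u')$ in $\Ps(1,1,2)$ has a $K$-point. This curve is proper over each local ring of $V$, and these rings are regular. Hence its reduction at every closed point $z$ has a rational point. Suppose that at $z$ we have $y=0$ and $A=-3x^2$, and that both $s$ and $3x/s$ are nonsquares. Then $g$ reduces to $s(u^2-3xu'^2/s)^2$, which takes only nonsquare values for $(u,u')\neq(0,0)$. So this cannot happen. At each $z$ where $s$ is a nonsquare this excludes $(q_z-1)/2$ values of $(x,y,A)$. By Lemma~\ref{lemSieve} only $o(G_k)$ pairs arise from $(\cM,s)$.

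For the lower bound take $(\cM,s)=(\cO,1)$ and $B=y^2-x^3-Ax$. By Lemma~\ref{lemInd} all but $o(G_k)$ triples $(x,y,A)$ give a minimal pair. By Lemma~\ref{lemSieve}, for all but $o(G_k)$ triples there is a closed point at which $x=y=0\neq A$, and another at which $x=A=0\neq y$. The fibers over these points are smooth, so $\Delta\neq0$, and the section $(x,y)$ has order $2$ in the first and order $3$ in the second. For a torsion section the prime-to-$p$ part of the order is the same in all smooth fibers. So $(x,y)$ has infinite order. Apart from the negligible set of triples with $y=0$ or with a second integral point with different $x$, each pair comes from exactly two triples. We obtain at least $(\frac12-o(1))G_k$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
By Lemma~\ref{lemCov} and Theorem~\ref{thmLevel}, the curves of rank at least $2$ contribute a negligible amount to the sum of the ranks over the minimal pairs in $\cP_k$. So this sum is also $(\frac12+o(1))G_k$. By Lemma~\ref{lemInd} the number of minimal pairs is $(1+o(1))q^{h(4k)+h(6k)}$. Both $G_k$ and $q^{h(4k)+h(6k)}$ grow by a factor of at least $q^{\epsilon k^{d-1}}$ when $k$ increases by one. Hence in the sums over $k\leq N$ the term $k=N$ dominates, and the theorem follows.
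\end{proof}

\end{document}
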